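\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{url}
\usepackage{hyperref}
\usepackage[capitalize,nameinlink,noabbrev,nosort]{cleveref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\title{The running time of parallel chip-firing on a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
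The game in which all piles of chips on the integer line are split in half simultaneously was analyzed by Anderson, Lov\'asz, Shor, Spencer, Tardos and Winograd in 1989. They showed that, from a single pile of $2n+1$ chips, it lasts between $(1/3+o(1))n^2$ and $(\pi^2/6-1+o(1))n^2$ rounds.
We prove that it lasts $cn^2+O(n^{3/2}\sqrt{\log n})$ rounds, where $c$ is the extinction time of an explicit system of ordinary differential equations, and that $0.574<c<0.611$.
When each unstable site fires only once per round, the number of rounds is shown to be $n^2/\sqrt2+O(n^{3/2})$.
We also find the scaling limit of the whole game. The limiting density of chips takes only integer values, and its jumps move according to the same system of equations.
\end{abstract}

\maketitle

\section{Introduction}

One of the earliest chip-firing games is played on the infinite path. It starts from a single pile. In each round, every pile sends half of its chips to the left and half to the right, and keeps one chip if its size is odd. The game arose in the work of Spencer~\cite{Spe} on balancing vectors. Its analysis by Anderson--Lov\'asz--Shor--Spencer--Tardos--Winograd~\cite{ALSSTW} led to the definition of chip-firing on general graphs by Bj\"orner--Lov\'asz--Shor~\cite{BLS}.

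The final configuration and the total number of firings were determined exactly in~\cite{ALSSTW}. For the number of rounds $f(n)$ needed by a pile of $2n+1$ chips, it was shown there that
\begin{equation}
\label{old-bounds}
\Big(\frac13+o(1)\Big)n^2\le f(n)\le\Big(\frac{\pi^2}{6}-1+o(1)\Big)n^2 .
\end{equation}
This leaves open whether $f(n)/n^2$ converges, and to what. Simulations suggest a limit close to $0.597$~\cite[A088803]{OEIS}. The same question arises for the parallel chip-firing game of Bitar--Goles~\cite{BG}, in which an unstable site fires just once per round. In that case the OEIS records the bounds $0.33$ and $1$ for the constant, and the estimate $0.7078$ at $n=1000$~\cite[A088804]{OEIS}. To our knowledge, convergence has not been proved for either game.

Our first results answer both questions. We allow each site to fire up to $m$ times per round, so that the two games are the cases $m=\infty$ and $m=1$. For every $m$, we show that the number of rounds is asymptotic to a constant times $n^2$, with a power saving in the error term. For $m=1$ the constant is $1/\sqrt2$. For $m=\infty$ it is the longest possible lifetime of a system of moving points that we call the wall flow. We have no closed form for this constant, but we enclose it in arbitrarily short intervals whose endpoints come from finite systems of differential equations.

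Our second results describe the game while it is running. On the scale of $n$ sites and $n^2$ rounds, the chips do not spread according to the heat equation. Their density converges to a step function with integer values, whose jumps follow the wall flow.

The word ``wall'' is borrowed from the description of the game by balls and walls in~\cite{ALSSTW}. The wall flow is a case of the crystalline approximation of the heat equation, studied by Fukui--Giga~\cite{FG} and Gir\~ao--Kohn~\cite{GK}. We connect it to the game by a comparison argument in the spirit of Barles--Souganidis~\cite{BS}. The comparison functions are integer-valued quadratics, as in the work of Pegden--Smart~\cite{PS} and Levine--Pegden--Smart~\cite{LPS} on the final state of the sandpile in higher dimensions. Ours also depend on time, and their half-integer speeds reflect the plateau in the firing rate on a cycle found by Dall'Asta~\cite{Dal}; see also~\cite{Lev}. The proofs below are self-contained.

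The article is organized as follows.
\cref{sec:model} defines the game and the wall flow, and contains the statements of the theorems.
The properties of the wall flow that we need are collected in \cref{sec:walls}.
In \cref{sec:time}, we compare the game with the flow and obtain the running times.
The scaling limit is constructed in \cref{sec:limit}.

\section{The firing model}
\label{sec:model}

Fix a positive integer $n$ and a \emph{cap} $m\in\{1,2,\dots\}\cup\{\infty\}$. A \emph{configuration} is a function $\sigma$ on $\Z$, where $\sigma(y)$ is the number of chips on the site $y$. A site \emph{fires} by sending one chip to each of its two neighbours. We put $2n$ chips on the origin and play as follows:
\begin{itemize}
\item[1.] If every site has at most one chip, the game ends.
\item[2.] Otherwise, all sites act simultaneously, and the site $y$ fires $\min(m,\floor{\sigma(y)/2})$ times. This is one \emph{round}.
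\item[3.] Return to step 1.
\end{itemize}
For instance, when $n=2$ and $m=\infty$ the game takes three rounds,
\[
(4)\to(2,0,2)\to(1,0,2,0,1)\to(1,1,0,1,1).
\]
Let $\sigma_t$ be the configuration after $t$ rounds, and let the \emph{odometer} $u_t(y)$ be the number of times that $y$ has fired by then. Both stay constant once the game has ended. The \emph{running time} $f_m(n)$ is the total number of rounds; see \cref{tab:data}.

By symmetry, the origin gains and loses chips in pairs. One additional chip at the origin would therefore have no effect on the firings, and so $f_\infty(n)$ is the quantity $f(n)$ in~\eqref{old-bounds}.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
$n$ & 1 & 2 & 3 & 4 & 5 & 6\\
\hline\hline
$f_\infty(n)$ & 1 & 3 & 7 & 11 & 17 & 25\\
\hline
$f_1(n)$ & 1 & 4 & 8 & 14 & 21 & 29\\
\hline
\end{tabular}
\end{center}
\smallskip
\caption{The running times for small values of $n$.}
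\label{tab:data}
\end{table}

To state our results, we introduce the continuous system that governs the game.

\begin{definition}
\label{def:flow}
A \emph{profile} is a finite nonempty sequence $x=(x_1>\dots>x_J>0)$ of real numbers, called \emph{walls}. Its \emph{mass} is $\sum_jx_j$, and we write $\norm{x}^2=\sum_jx_j^2$. Its \emph{gaps} and \emph{rates} are
\[
g_j=x_j-x_{j+1},\qquad r_j=\frac1{g_j},\qquad 1\le j<J,
\]
and we set $r_0=r_J=0$. The \emph{wall flow} is the evolution
\begin{equation}
\label{flow}
\dot x_j=\frac{r_j-r_{j-1}}2,\qquad 1\le j\le J,
\end{equation}
where the last wall is deleted, and $J$ is reduced by one, at the moment it reaches $0$. The \emph{lifetime} $T(x)$ is the first time at which the flow started from $x$ has a single wall.
\end{definition}

\cref{lem:basic} shows that the flow is well defined, preserves mass and has finite lifetime. One may picture a ball bouncing at unit speed in each gap. It hits each of the two walls once in time $2g_j$, and pushes that wall away by one unit. Our first main result is for the game of~\cite{ALSSTW}.

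\begin{theorem}
\label{thm:main}
There is a constant $c$ such that
\[
f_\infty(n)=cn^2+O\big(n^{3/2}\sqrt{\log n}\big).
\]
It is the supremum of $T(x)$ over all profiles of mass one. Moreover, every profile $x$ of mass one satisfies
\begin{equation}
\label{enclosure}
T(x)\le c\le T(x)+\norm{x}^2 .
\end{equation}
\end{theorem}

A calculation by hand already improves both constants in~\eqref{old-bounds}.

\begin{corollary}
\label{cor:bounds}
We have $0.574<c\le\pi^2/6-1-5/144<0.611$.
\end{corollary}

We next consider a finite cap $m$. By \cref{lem:alpha}, there is a unique profile $\alpha=(\alpha_1,\dots,\alpha_{2m})$ such that
\begin{equation}
\label{alpha}
(\alpha_j-\alpha_{j+1})(\alpha_1+\dots+\alpha_j)=1,\qquad 1\le j\le 2m,
\end{equation}
where $\alpha_{2m+1}=0$. Let $A$ be its mass.

\begin{theorem}
\label{thm:cap}
For fixed finite $m$, we have $f_m(n)=c_mn^2+O(n^{3/2})$, where $c_m=A^{-2}+T(\alpha/A)$. These constants satisfy
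\[
0\le c_m-c\le\frac1{m(2m+1)}.
\]
\end{theorem}

For the usual parallel chip-firing game, the constant can be evaluated.

\begin{corollary}
\label{cor:single}
We have $f_1(n)=n^2/\sqrt2+O(n^{3/2})$.
\end{corollary}

We make no claim that these error terms are sharp. For example, $f_1(50)=1803$ by~\cite[A088804]{OEIS}, while $50\cdot51/\sqrt2=1803.1\ldots$.

\cref{thm:main,cor:bounds,thm:cap,cor:single} are proved in \cref{sec:time}. We now turn to the configurations seen during the game. Write $z^+=\max(z,0)$. To a profile $x$ we associate the functions of a real variable
\begin{equation}
\label{density}
\rho[x](y)=\#\{j: x_j>|y|\},\qquad U[x](y)=\frac12\sum_j\big((x_j-|y|)^+\big)^2 .
\end{equation}

\begin{theorem}
\label{thm:limit}
There is a unique family $x^*(t)$, $t>0$, of profiles of mass one that follows the wall flow and satisfies $\norm{x^*(t)}\to0$ as $t\to0$. It first has a single wall at time $c$. For the game with $m=\infty$, the following hold.
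\begin{enumerate}
\item Uniformly over integers $y$ and $t\ge1$,
\[
u_t(y)=n^2\,U[x^*(t/n^2)](y/n)+O\big(n^{3/2}\sqrt{\log n}\big).
\]
\item For fixed real numbers $t>0$ and $a<b$,
\[
\lim_{n\to\infty}\frac1n\sum_{an\le y\le bn}\sigma_{\floor{tn^2}}(y)=\int_a^b\rho[x^*(t)](y)\,dy .
\]
\end{enumerate}
\end{theorem}

The proof of \cref{thm:limit} is given in \cref{sec:limit}.

\section{Wall flows}
\label{sec:walls}

This section deals only with the continuous system.

\subsection{Flows without a pile}

From~\eqref{flow}, the gaps satisfy
\begin{equation}
\label{gapflow}
\dot g_j=r_j-\frac{r_{j-1}+r_{j+1}}2,\qquad 1\le j<J.
\end{equation}

\begin{lemma}
\label{lem:basic}
The wall flow from any profile exists for all $t\ge0$ and has the following properties.
\begin{enumerate}
\item The mass is constant and $\max_jr_j$ is nonincreasing.
\item While there are $J$ walls, $\frac{d}{dt}\norm{x}^2=J-1$. In particular, a profile of mass one has $T(x)\le1-\norm{x}^2$, with equality if it has two walls.
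\item If $x(t)$ follows the flow, then so does $n\,x(t/n^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $g_j$ is a smallest gap, then $\dot g_j\ge0$ by~\eqref{gapflow}. So the smallest gap does not decrease, and this remains true at a deletion. Hence walls never collide, their speeds are bounded, and the solution can be continued up to the next deletion. Summing~\eqref{flow} over $j$ shows that the mass is constant. Summation by parts gives
\[
\frac{d}{dt}\norm{x}^2=\sum_{j=1}^Jx_j(r_j-r_{j-1})=\sum_{j=1}^{J-1}r_jg_j=J-1 .
\]
For mass one we have $\norm{x}^2\le1$, with equality exactly when there is a single wall. This proves (2). Part (3) is immediate from~\eqref{flow}.
\end{proof}

\begin{definition}
A profile is \emph{regular} if the sequence $r_0,r_1,\dots,r_J$ is concave and $r_j\le r_{J-j}$ for all $j\le J/2$.
\end{definition}

\begin{example}
\label{eg:equal}
Let $x^{(J)}$ be the profile with $J$ equally spaced walls
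\[
x^{(J)}_j=\frac{2(J+1-j)}{J(J+1)},\qquad 1\le j\le J.
\]
It is regular and has mass one, and $\norm{x^{(J)}}^2=\frac{2(2J+1)}{3J(J+1)}\le\frac2J$.
\end{example}

\begin{lemma}
\label{lem:regular}
The flow started from a regular profile of mass one stays regular, and it satisfies $r_j(t)\le2/t$ for all $j$ and $t>0$. Further, when a deletion leaves $k\ge2$ walls, these satisfy $x_1-x_2\ge x_k$.
\end{lemma}

\begin{proof}
We use the standard fact that a linear system of differential equations with continuous coefficients and nonnegative off-diagonal entries preserves nonnegativity.

Consider first a time interval with no deletion. By~\eqref{gapflow}, concavity means that $p_j=\dot g_j\ge0$ for $1\le j<J$. Since $\dot r_j=-r_j^2p_j$, we have
\[
\dot p_j=-r_j^2p_j+\frac{r_{j-1}^2p_{j-1}+r_{j+1}^2p_{j+1}}2,
\]
where the terms with index $0$ or $J$ are zero. So concavity is preserved. Next, put $d_j=r_{J-j}-r_j$. For $1\le j<J/2$, let $e_j=g_j-g_{J-j}$, so that $d_j=r_jr_{J-j}e_j$. Then
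\[
\dot e_j=-d_j+\frac{d_{j-1}+d_{j+1}}2 .
\]
Here $d_0=0$, and for the largest such $j$ the term $d_{j+1}$ equals $0$ or $-d_j$. So the inequalities $e_j\ge0$ are preserved too.

A deletion replaces the sequence of rates by $r_0,\dots,r_{J-2},0$, which is again concave. For $1\le j\le(J-1)/2$, concavity of the old sequence gives $r_{J-1-j}\ge\min(r_j,r_{J-j})=r_j$. Thus the new profile is regular. At the moment of deletion $x_J=0$, and $r_1\le r_{J-1}$ says that $x_1-x_2\ge x_{J-1}$.

Finally, suppose there are more than $j$ walls at time $t$. Then $r_j$ is nonincreasing on $[0,t]$ because $p_j\ge0$. The sum $x_1+\dots+x_j$ grows at rate $r_j/2$ and stays in $[0,1]$. Hence $t\,r_j(t)/2\le1$.
\end{proof}

We can now estimate some lifetimes.

\begin{proposition}
\label{prop:lifetimes}
We have $\limsup_{J\to\infty}T(x^{(J)})\le\pi^2/6-1-5/144$. There is a profile of mass one with $T(x)>0.574$.
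\end{proposition}

\begin{proof}
Start from a profile of mass one with $J\ge2$ walls, and let $q_k$ be the value of $\norm{x}^2$ at the first time there are exactly $k$ walls. Then $q_1=1$, and \cref{lem:basic}(2) gives
\begin{equation}
\label{lifetime-sum}
T(x)=\sum_{k=2}^J\frac{q_{k-1}-q_k}{k-1}=1-\sum_{k=2}^{J-1}\frac{q_k}{k(k-1)}-\frac{q_J}{J-1}.
\end{equation}
By the Cauchy--Schwarz inequality, $q_k\ge1/k$. Now start from $x^{(J)}$ with $J\ge4$. By \cref{lem:regular}, we have $x_1\ge1/2$ when three walls are left, and $x_1\ge2/3$ when two are left. Therefore $q_3\ge3/8=1/3+1/24$ and $q_2\ge5/9=1/2+1/18$. Since $\sum_{k\ge2}\frac1{k^2(k-1)}=2-\frac{\pi^2}6$, the first claim follows from~\eqref{lifetime-sum}.

For the second claim, let $\mu=(1+\sqrt{17})/4$, a root of $2\mu^2-\mu-2$. Take four walls of mass one with gaps $(\mu\eta,\eta,\mu\eta)$, where $\eta>0$ is small, so that $q_4\to1/4$ as $\eta\to0$. For gaps in this proportion, \eqref{gapflow} gives $\dot g_1=\dot g_3$ and
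\[
\frac{\dot g_1}{\dot g_2}=\frac{1/\mu-1/2}{1-1/\mu}=\mu .
\]
So the gaps keep their proportion until the first deletion. At that time the middle gap is $\gamma=1/(4\mu+2)=0.14038\ldots$, and the remaining walls are $(\frac12,\frac14+\frac\gamma2,\frac14-\frac\gamma2)$. Hence $q_3=3/8+\gamma^2/2<0.385$.

With three walls, put $G=g_1+g_2$ and $D=g_1-g_2$. Then $\dot G=\frac12r_1r_2G$ and $\dot D=-\frac32r_1r_2D$, so $DG^3$ is constant. Initially $G=\frac14+\frac\gamma2<0.321$ and $0<D=\frac14-\frac{3\gamma}2<0.04$. At the next deletion $x_1=G$ and $x_2=(G-D)/2$, so that $3G-D=2$. At that time $G>2/3$, and hence $D<0.04\,(0.4815)^3<0.0045$. Also $x_1-x_2=(1+2D)/3$, so
\[
q_2=\frac{1+(x_1-x_2)^2}2<0.5566 .
\]
By~\eqref{lifetime-sum}, as $\eta\to0$ the lifetime tends to $1-q_2/2-q_3/6-1/12>0.574$.
\end{proof}

\subsection{Flows with a pile}

When the cap is finite, the initial pile survives for a long time and acts as a source. Let $m$ be finite in this subsection.

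\begin{lemma}
\label{lem:alpha}
There is a unique profile $\alpha$ satisfying~\eqref{alpha}, and $A^2\ge m(2m+1)$.
\end{lemma}

\begin{proof}
The function $\frac12\sum_j\alpha_j^2-\sum_{j=1}^{2m}\log(\alpha_j-\alpha_{j+1})$ is strictly convex on the cone of profiles with $2m$ walls. It tends to $+\infty$ at the boundary and at infinity, so it has a unique critical point. The equations for a critical point are
\begin{equation}
\label{critical}
\alpha_j=\frac1{\alpha_j-\alpha_{j+1}}-\frac1{\alpha_{j-1}-\alpha_j},\qquad 1\le j\le2m,
\end{equation}
where the last term is omitted for $j=1$. Their partial sums are the equations~\eqref{alpha}. These imply $\alpha_j-\alpha_{j+1}\ge1/A$, and so $\alpha_j\ge(2m+1-j)/A$. Summing over $j$ gives the bound.
\end{proof}

\begin{definition}
\label{def:piled}
The \emph{piled flow} is given by $x(t)=\sqrt t\,\alpha$ for $0<t<n^2/A^2$, and it continues by the wall flow from $n\alpha/A$ at time $n^2/A^2$. Before that time we say that \emph{the pile is present}, and we put $r_{2m}=1/x_{2m}$ in place of $r_{2m}=0$.
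\end{definition}

By~\eqref{critical}, the equations~\eqref{flow} also hold while the pile is present. By \cref{lem:basic}(3), the piled flow first has a single wall at time $c_mn^2$.

\subsection{Continuous heights}

A \emph{trajectory} will mean a wall flow of mass $n$ if $m=\infty$, and the piled flow if $m$ is finite. Let $J_0$ be its initial number of walls, so that $J_0=2m$ in the second case. The deletions and the disappearance of the pile cut time into at most $J_0+1$ intervals, closed on the left, which we call \emph{phases}. For a trajectory $x(t)$, we define
\[
W(y,t)=n|y|+U[x(t)](y),\qquad \lambda(t)=\frac12\max_jr_j(t).
\]

\begin{lemma}
\label{lem:W}
The function $W$ is continuous, and $W(y,t)=n|y|$ for $|y|\ge n$. In a phase with $J$ walls, the following hold.
\begin{enumerate}
\item The second derivative of $W(\cdot,t)$ is $\rho[x(t)]$, together with a positive point mass at $0$ if the pile is present.
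\item Every wall has speed at most $\lambda(t)$.
\item The derivative $\varphi=\partial_tW$ is even in $y$, nonincreasing in $|y|$ and $\lambda(t)$-Lipschitz in $y$. It satisfies $0\le\varphi\le J/2$ and $\varphi(x_j(t),t)=(j-1)/2$. If the pile is present, then $\varphi(0,t)=m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertions and (1) follow from~\eqref{density}, the point mass being $2(n-\sum_jx_j)$. Part (2) follows from~\eqref{flow}. With $x_{J+1}=0$, summation by parts gives
\[
\varphi=\sum_{j=1}^J\dot x_j\,(x_j-|y|)^+=\frac12\sum_{j=1}^Jr_j\Big((x_j-|y|)^+-(x_{j+1}-|y|)^+\Big).
\]
If $r_j\ne0$, the $j$th term of the last sum equals $1$ for $|y|\le x_{j+1}$, equals $0$ for $|y|\ge x_j$, and is linear in between. This proves (3).
\end{proof}

\section{Heights and running times}
\label{sec:time}

In this section, we show that the game stays close to any trajectory that starts close to it. Define the \emph{height} of the game by $V_t(y)=n|y|+u_t(y)$. It is even in $y$, nondecreasing in $t$, and
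\[
\sigma_t(y)=V_t(y-1)-2V_t(y)+V_t(y+1).
\]
The rules of the game therefore say that $V_{t+1}=F_mV_t$, where
\begin{equation}
\label{scheme}
(F_mV)(y)=\min\left(V(y)+m,\ \floor{\frac{V(y-1)+V(y+1)}2}\right).
\end{equation}
The map $F_m$ commutes with adding an integer constant. It is also \emph{monotone}: if $V\le V'$ at $y-1$, $y$ and $y+1$, then $F_mV\le F_mV'$ at $y$.

The final height, known from~\cite{ALSSTW}, is
\[
Z(y)=n|y|+\frac{(n-|y|)^+\,(n-|y|+1)}2 .
\]
Its second difference is $1$ for $0<|y|\le n$ and $0$ elsewhere, so $F_mZ=Z$. By monotonicity, $V_t\le Z$ for all $t$. In particular, $V_t(y)=n|y|$ for $|y|\ge n$.

Our first lemma says that a game which is close to $Z$ ends soon. We compare it with a schedule of sweeps, in each of which a site fires once. Firings are grouped in a similar way in the waves of~\cite{IKP} and the passes of~\cite{AHT,AB}.

\begin{lemma}
\label{lem:finish}
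If $h\ge0$ is an integer and $Z-V_s\le h$ everywhere, then $V_t=Z$ for all $t\ge s+2h+n$.
\end{lemma}

\begin{proof}
Put $v_k=Z-V_{s+k}$ and $w_k(y)=\floor{(2h+n-|y|-k)/2}^+$. We show by induction on $k$ that $v_k\le w_k$, which suffices. This is clear for $k=0$, and also for $|y|\ge n$, where $v_k=0$.

Let $|y|<n$, and let $z$ be the second difference of $Z$ at $y$. By~\eqref{scheme},
\[
v_{k+1}(y)=\max\left(v_k(y)-m,\ \ceil{\frac{v_k(y-1)+v_k(y+1)-z}2}\right).
\]
The first entry is at most $w_k(y)-1\le w_{k+1}(y)$. If $y\ne0$, then $z=1$ and $w_k(y-1)+w_k(y+1)\le2w_{k+1}(y)+1$. If $y=0$, then $z=0$ and $w_k(\pm1)=w_{k+1}(0)$. In both cases the second entry is at most $w_{k+1}(y)$.
\end{proof}

In particular $V_t=Z$ for large $t$, so $f_m(n)$ is the first time at which $V_t=Z$.

The comparison with a trajectory rests on two families of exact solutions of~\eqref{scheme}. For each integer curvature $j$, one family rises at speed $j/2$ and the other at speed $(j-1)/2$.

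\begin{lemma}
\label{lem:quadratic}
Let $j\ge0$ be an integer, $\varepsilon\in\{0,1\}$ and $\beta\in\Z+\varepsilon/2$. For integers $y$ and $t$, put
\[
P(y,t)=\frac{jy^2}2+\beta y+\frac{(j-\varepsilon)t}2,\qquad Q_t(y)=\floor{P(y,t)}.
\]
Then $P-\frac12\le Q\le P$ and $F_mQ_t\le Q_{t+1}$. If $\varepsilon=0$ and $j\le2m$, then $F_mQ_t=Q_{t+1}$.
\end{lemma}

\begin{proof}
The number $2P(y,t)$ is an integer congruent to $(j+\varepsilon)(y+t)$ modulo $2$. So $P-Q$ is $0$ or $\frac12$, and it takes the same value at the three points $(y\pm1,t)$ and $(y,t+1)$. The average of $P(y\pm1,t)$ is $P(y,t+1)+\varepsilon/2$. Hence the average of $Q_t(y\pm1)$ is $Q_{t+1}(y)+\varepsilon/2$, which shows that $F_\infty Q_t=Q_{t+1}$. Since $F_m\le F_\infty$, the inequality follows. If $\varepsilon=0$ and $j\le2m$, then $Q_{t+1}\le Q_t+\ceil{j/2}\le Q_t+m$, so the cap has no effect.
\end{proof}

Fix a trajectory and an integer $R$ with $1\le R\le n$. The slope $\beta$ in \cref{lem:quadratic} can match that of $W$ only up to an error of $\frac12$. We absorb this error with the concave function
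\[
\chi(y)=\frac5R\,(4n^2-y^2),
\]
which lies between $0$ and $20n^2/R$ for $|y|\le2n$. A \emph{window} is a time interval $[s,s']$ with integer endpoints that is contained in one phase and satisfies $\int_s^{s'}\lambda(t)\,dt\le1$. By \cref{lem:W}(2), each wall moves by at most $1$ during a window.

\begin{lemma}
\label{lem:window}
Let $[s,s']$ be a window and $M\ge0$. Below, $y$ ranges over the integers with $|y|\le2n$, and $t$ over the integers in the window.
\begin{enumerate}
\item If $V_s\le W(\cdot,s)+\chi+M$, then $V_t\le W(\cdot,t)+\chi+M+5R$.
\item If $V_s\ge W(\cdot,s)-\chi-M$, then $V_t\ge W(\cdot,t)-\chi-M-5R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with (1). Put $\Phi=W+\chi+M+5R$. Suppose the claim fails, and choose $(y_0,t_0)$ with $V_{t_0}(y_0)>\Phi(y_0,t_0)$ and $t_0$ as small as possible. Then $t_0>s$. Since $V=W$ for $|y|\ge n$, we may assume by symmetry that $0\le y_0<n$. Let $I$ be the open interval $(y_0-R,y_0+R)$, whose closure lies in $[-2n,2n]$.

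Suppose first that the pile is present and $y_0<R$. By \cref{lem:W}(3), $\varphi(y_0,t)\ge m-R\lambda(t)$, and so $W(y_0,t_0)\ge W(y_0,s)+m(t_0-s)-R$. On the other hand, $V_{t_0}(y_0)\le V_s(y_0)+m(t_0-s)$. Together these give $V_{t_0}(y_0)\le\Phi(y_0,t_0)$, a contradiction.

In all other cases, let $j$ be the maximum of $\rho[x(t_0)]$ on $I$. By \cref{lem:W}(1), $W(y,t_0)-jy^2/2$ is concave on $I$. We claim that
\begin{equation}
\label{speed-lower}
\varphi(y,t)\ge\frac{j-1}2-3R\lambda(t)\qquad\text{for }|y-y_0|\le R,\ s\le t\le t_0 .
\end{equation}
This is trivial for $j=0$. For $j\ge1$ we have $x_j(t_0)>y_0-R$, and hence
\[
|y|\le y_0+R<x_j(t_0)+2R\le x_j(t)+3R .
\]
So~\eqref{speed-lower} follows from \cref{lem:W}(3). Let $b=\partial_y\Phi(y_0,t_0)$. Integrating~\eqref{speed-lower} from $t$ to $t_0$ and using the concavity at time $t_0$, we obtain for $|\xi|\le R$ and $s\le t\le t_0$ that
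\[
\Phi(y_0+\xi,t)\le\Phi(y_0,t_0)+b\xi+\frac{j\xi^2}2-\frac{5\xi^2}R+\frac{(j-1)(t-t_0)}2+3R .
\]
Choose $\beta\in\Z+\frac12$ with $|\beta-b|\le\frac12$, and define
\[
Q_t(y_0+\xi)=V_{t_0}(y_0)-1+\floor{\frac{j\xi^2}2+\beta\xi+\frac{(j-1)(t-t_0)}2}.
\]
By \cref{lem:quadratic}, $F_mQ_t\le Q_{t+1}$, and at the point $(y_0+\xi,t)$ we have
\[
Q-\Phi>\frac{5\xi^2}R-\frac R2-3R-\frac32\ge\frac{5\xi^2}R-5R .
\]
At time $s$, this gives $Q_s>\Phi-5R\ge V_s$ for $|\xi|\le R$. At $\xi=\pm R$, it gives $Q_t>\Phi\ge V_t$ for $s\le t<t_0$, by the choice of $t_0$. Monotonicity and induction on $t$ now show that $V_t\le Q_t$ for $|\xi|<R$ and $s\le t\le t_0$. But $Q_{t_0}(y_0)=V_{t_0}(y_0)-1$, a contradiction.

For (2), put $\Phi=W-\chi-M-5R$ and suppose again that the claim fails. Choose $(y_0,t_0)$ with $V_{t_0}(y_0)<\Phi(y_0,t_0)$, with $t_0$ as small as possible and $0\le y_0<n$. Define $I$ as before, and let $j$ be the minimum of $\rho[x(t_0)]$ on $I$. Then $W(y,t_0)-jy^2/2$ is convex on $I$, whether or not the pile is present. We claim that
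\[
\varphi(y,t)\le\frac j2+3R\lambda(t)\qquad\text{for }|y-y_0|\le R,\ s\le t\le t_0 .
\]
If $j$ is the number $J$ of walls, this follows from $\varphi\le J/2$. Otherwise $x_{j+1}(t_0)<y_0+R$, so that $|y|\ge y_0-R>x_{j+1}(t)-3R$, and the claim follows from \cref{lem:W}(3). Therefore, for some real $b$ and all $|\xi|\le R$ and $s\le t\le t_0$,
\[
\Phi(y_0+\xi,t)\ge\Phi(y_0,t_0)+b\xi+\frac{j\xi^2}2+\frac{5\xi^2}R+\frac{j(t-t_0)}2-3R .
\]
Choose $\beta\in\Z$ with $|\beta-b|\le\frac12$, and define
\[
Q_t(y_0+\xi)=V_{t_0}(y_0)+1+\floor{\frac{j\xi^2}2+\beta\xi+\frac{j(t-t_0)}2}.
\]
Since $j\le J\le2m$, \cref{lem:quadratic} gives $F_mQ_t=Q_{t+1}$. We also have $\Phi-Q>5\xi^2/R-5R$. So $Q\le V$ at time $s$, and at $\xi=\pm R$ for $s\le t<t_0$. Monotonicity yields $V_{t_0}(y_0)\ge Q_{t_0}(y_0)=V_{t_0}(y_0)+1$, a contradiction.
\end{proof}

Adding up the errors over all windows gives the estimate on which the theorems depend.

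\begin{proposition}
\label{prop:compare}
Let a trajectory be defined from the integer time $s_0\ge0$ onwards, and suppose that $\lambda(t)\le1$ for $t\ge s_0$. Put
\[
M^\pm=\max_{y\in\Z}\ \pm\big(V_{s_0}(y)-W(y,s_0)\big),\qquad\Lambda=J_0+\int_{s_0}^\infty\lambda(t)\,dt,
\]
and $E=30n\sqrt\Lambda+10\Lambda+J_0^2$. Then for all integers $y$ and $t\ge s_0$,
\[
-M^--E\le V_t(y)-W(y,t)\le M^++E .
\]
\end{proposition}

\begin{proof}
Note that $M^\pm\ge0$ since $V=W$ for $|y|\ge n$, and that $\Lambda$ is finite since $\lambda=0$ in the last phase. Take $R=\lceil n/\sqrt\Lambda\rceil$, so that $1\le R\le n$.

Call a step $[k,k+1]$, with $k$ an integer, \emph{exceptional} if its endpoints lie in different phases. There are at most $J_0$ such steps. Every other step from $s_0$ onwards is a window, because $\lambda\le1$. In each phase, group the steps between $s_0$ and $t$ greedily into windows that are as long as possible. The integral of $\lambda$ over two consecutive windows of a phase then exceeds $1$. Hence the total number of windows is at most $J_0+1+2\int_{s_0}^\infty\lambda\le2\Lambda$.

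We follow the two inequalities $V\le W+\chi+M$ and $V\ge W-\chi-M$ on $|y|\le2n$. They hold at time $s_0$ with $M=M^+$ and $M=M^-$ respectively. By \cref{lem:window}, each window increases $M$ by at most $5R$.

We claim that an exceptional step $[k,k+1]$ increases $M$ by at most $J_0/2$. Only the sites $|y|<n$ need checking. For the lower bound, $V$ does not decrease, and $W$ increases by at most $J_0/2$. For the upper bound, note that $W$ does not decrease. If $m$ is finite, then $V$ increases by at most $m=J_0/2$. If $m=\infty$, then $V_{k+1}(y)$ is at most the average of $W(\cdot,k)+\chi+M$ at $y\pm1$. This average is at most $W(y,k)+J_0/2+\chi(y)+M$, by \cref{lem:W}(1) and the concavity of $\chi$.

Altogether, the error beyond $M^\pm$ is at most $20n^2/R+10R\Lambda+J_0^2/2\le E$.
\end{proof}

\begin{corollary}
\label{cor:time}
In the setting of \cref{prop:compare}, suppose the trajectory first has a single wall at time $\tau\ge s_0$. Then
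\[
\tau-2M^+-2E\le\max(f_m(n),s_0)\qquad\text{and}\qquad f_m(n)\le\tau+2M^-+2E+2n+3 .
\]
\end{corollary}

\begin{proof}
From time $\tau$ on, the only wall is at $n$, so $Z(y)-W(y,t)=(n-|y|)^+/2$. Hence \cref{lem:finish} applies with $s=\ceil\tau$ and $h=\ceil{n/2+M^-+E}$. This gives the second inequality.

Let $t=\max(f_m(n),s_0)$, and suppose that $t<\tau$. Before time $\tau$ there are at least two walls, so $\varphi(0,\cdot)\ge\frac12$ by \cref{lem:W}(3). Thus $W(0,t)\le n^2/2-(\tau-t)/2$. Since $V_t(0)=Z(0)\ge n^2/2$, \cref{prop:compare} gives $(\tau-t)/2\le M^++E$.
\end{proof}

We have everything needed for the results on running times.

\begin{proof}[Proof of \cref{thm:main}]
Let $x$ be a profile of mass one, and let $x(t)$ be its flow. We use the trajectory $n\,x(t/n^2)$ and $s_0=0$. Then $\tau=n^2T(x)$, $M^+=0$ and $M^-=n^2\norm{x}^2/2$. Provided that $\lambda(0)\le1$, \cref{lem:basic}(1) and \cref{cor:time} give
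\begin{equation}
\label{sandwich}
n^2T(x)-2E\le f_\infty(n)\le n^2\big(T(x)+\norm{x}^2\big)+2E+2n+3 .
\end{equation}

First fix $x$ and let $n\to\infty$. Then $\lambda=O(1/n)$, and $\lambda$ vanishes after time $n^2$. So $\Lambda=O(n)$ and $E=O(n^{3/2})$. Hence every limit point of $f_\infty(n)/n^2$ lies in $[T(x),T(x)+\norm{x}^2]$. By \cref{eg:equal}, these intervals can be arbitrarily short. So the limit $c$ exists, satisfies~\eqref{enclosure}, and is the supremum of the lifetimes.

For the error term, take $x=x^{(J)}$ with $J=\floor{\sqrt n}$. The initial gaps of the trajectory are $2n/(J(J+1))\ge1$, so $\lambda\le1$. By \cref{lem:regular} and scaling, we also have $\lambda(t)\le n/t$. Therefore
\[
\Lambda\le J+n+\int_n^{n^2}\frac nt\,dt=O(n\log n),\qquad E=O\big(n^{3/2}\sqrt{\log n}\big).
\]
Since $n^2\norm{x}^2\le2n^2/J=O(n^{3/2})$, the result follows from~\eqref{enclosure} and~\eqref{sandwich}.
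\end{proof}

\begin{proof}[Proof of \cref{cor:bounds}]
By~\eqref{enclosure}, $T(x^{(J)})\to c$. Both bounds now follow from \cref{prop:lifetimes} and~\eqref{enclosure}.
\end{proof}

\begin{proof}[Proof of \cref{thm:cap}]
We use the piled flow, for which $\tau=c_mn^2$. While the pile is present, \eqref{alpha} gives $\lambda(t)=A/(2\sqrt t)$, and the integral of $\lambda$ over this phase is $n$. Afterwards $\lambda\le A^2/(2n)$, and $\lambda$ vanishes after a further time of at most $n^2$, by \cref{lem:basic}. Take $s_0=\ceil{A^2}$ and $n$ large. Then $\lambda\le1$ from time $s_0$ on, and $\Lambda=O(n)$. Both $u_{s_0}$ and $U[x(s_0)]$ are bounded independently of $n$, so $M^\pm=O(1)$. \cref{cor:time} now gives $f_m(n)=c_mn^2+O(n^{3/2})$.

Since $F_m\le F_\infty$ and these maps are monotone, the height with cap $m$ is at all times at most the height with cap $\infty$. Hence $f_\infty(n)\le f_m(n)$ and $c\le c_m$. On the other hand, $c\ge T(\alpha/A)=c_m-A^{-2}$ by~\eqref{enclosure}, and $A^2\ge m(2m+1)$ by \cref{lem:alpha}.
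\end{proof}

\begin{proof}[Proof of \cref{cor:single}]
For $m=1$, the equations~\eqref{alpha} read $(\alpha_1-\alpha_2)\alpha_1=\alpha_2(\alpha_1+\alpha_2)=1$. So $\alpha_1=(1+\sqrt2)\alpha_2$ and $A^2=2+\sqrt2$, and $\alpha/A=(1/\sqrt2,\,1-1/\sqrt2)$. By \cref{lem:basic}(2), $T(\alpha/A)=1-\norm{\alpha/A}^2=\sqrt2-1$. Thus
\[
c_1=\Big(1-\frac1{\sqrt2}\Big)+\big(\sqrt2-1\big)=\frac1{\sqrt2}. \qedhere
\]
\end{proof}

\section{Limiting configurations}
\label{sec:limit}

We now let $m=\infty$ and construct the flow $x^*$. For a profile $x$ of mass one with flow $x(t)$, write $U_x(y,t)=U[x(t)](y)$. This is a continuous function of $y$ and $t\ge0$.

\begin{proof}[Proof of \cref{thm:limit}]
Apply \cref{prop:compare} to the trajectories used in the proof of \cref{thm:main}. For all integers $y$ and $t\ge0$, we obtain
\begin{equation}
\label{odometer}
\big|n^{-2}u_t(y)-U_x(y/n,t/n^2)\big|\le\frac{\norm{x}^2}2+\frac E{n^2}.
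\end{equation}
For fixed $x$ we have $E=O(n^{3/2})$. Using~\eqref{odometer} for two profiles $x$ and $x'$, and letting $n\to\infty$, we find that $|U_x-U_{x'}|\le(\norm{x}^2+\norm{x'}^2)/2$ everywhere. So $U_{x^{(J)}}$ converges uniformly, as $J\to\infty$, to a continuous function $U^*$. This function vanishes at $t=0$, and
\begin{equation}
\label{Ustar}
|U^*-U_x|\le\frac{\norm{x}^2}2
\end{equation}
for every profile $x$ of mass one. Taking $x=x^{(J)}$ with $J=\floor{\sqrt n}$ in~\eqref{odometer} and~\eqref{Ustar} gives
\begin{equation}
\label{rate}
u_t(y)=n^2\,U^*(y/n,t/n^2)+O\big(n^{3/2}\sqrt{\log n}\big)
\end{equation}
uniformly in $y$ and $t$.

We next show that $U^*$ comes from a wall flow. Fix $\theta>0$. At time $\theta$, the flow from $x^{(J)}$ has at most $1+1/\theta$ walls by \cref{lem:basic}(2), and its gaps are at least $\theta/2$ by \cref{lem:regular}. So along a subsequence the number of walls is constant, and the walls converge to distinct nonnegative numbers with sum one. Discarding the last of these if it is zero, we get a profile $x^*(\theta)$ with $U^*(\cdot,\theta)=U[x^*(\theta)]$. This identity determines $x^*(\theta)$, as one sees by differentiating twice.

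Now apply \cref{prop:compare} to the wall flow started from $n\,x^*(\theta)$ at time $\theta n^2$, with $s_0=\ceil{\theta n^2}$. Here $E=O(n^{3/2})$, and $M^\pm=o(n^2)$ by~\eqref{rate} and the uniform continuity of $U^*$ and $U_{x^*(\theta)}$ on compact sets. Comparing with~\eqref{rate} and letting $n\to\infty$, we conclude that
\[
U^*(y,t)=U_{x^*(\theta)}(y,t-\theta)\qquad\text{for all }t\ge\theta .
\]
Thus $x^*$ follows the wall flow. Moreover, $\norm{x^*(t)}^2=2U^*(0,t)\to0$ as $t\to0$. Part (1) is now~\eqref{rate}.

Suppose that $\tilde x$ is another family with these properties. By~\eqref{Ustar}, $U[\tilde x(t+\theta)]$ is within $\norm{\tilde x(\theta)}^2/2$ of $U^*(\cdot,t)$. Letting $\theta\to0$ gives $\tilde x(t)=x^*(t)$ for all $t>0$, which proves uniqueness.

For small $\theta$, the profile $x^*(\theta)$ has more than one wall, because $\norm{x^*(\theta)}<1$. So $x^*$ first has a single wall at time $\theta+T(x^*(\theta))$. This time does not depend on $\theta$, and by~\eqref{enclosure} it tends to $c$ as $\theta\to0$. Hence it equals $c$.

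It remains to prove (2). Fix $t>0$, and let $H_n$ be the piecewise linear function with $H_n(y/n)=n^{-2}V_{\floor{tn^2}}(y)$ for $y\in\Z$. It is convex, and its slope increases by $\sigma_{\floor{tn^2}}(y)/n$ at $y/n$. By~\eqref{rate}, $H_n$ converges pointwise to $H(y)=|y|+U[x^*(t)](y)$. Since $x^*(t)$ has mass one, $H$ is continuously differentiable, with second derivative $\rho[x^*(t)]$. When convex functions converge to a differentiable function, their one-sided derivatives converge as well. The limit in (2) is therefore $H'(b)-H'(a)$, which is the stated integral.
\end{proof}

\end{document}
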